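\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dfa}{\textsc{1dfa}}
\newcommand{\nfa}{\textsc{1nfa}}
\newcommand{\tdfa}{\textsc{2dfa}}
\newcommand{\cfg}{\textsc{cfg}}
\newcommand{\cnf}{\textsc{Cnfg}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Complementing Parikh Images of Finite Automata and Context-Free Grammars
with One-Way and Two-Way Deterministic Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}\small\noindent
\textbf{Abstract.}
We study how many states an automaton needs in order to have, as its Parikh image, the complement
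of the Parikh image of a given automaton or grammar, over a fixed alphabet of $m$ letters.

For a given one-way nondeterministic automaton with $n$ states, we construct a one-way
deterministic automaton with $e^{O(\sqrt{n^m\ln n})}$ states. For $m\ge2$ we show that
$e^{\Omega(\sqrt{n^m\ln\ln n})}$ states can be necessary, even if the given automaton is
deterministic and the resulting one is nondeterministic. Thus the cost is $\exp(n^{m/2+o(1)})$.
For grammars in Chomsky normal form with $h$ variables, we obtain the tight bound
$2^{\Theta(h^{m+1})}$.

With two-way deterministic automata as targets, the costs fall to a polynomial in $n$ and to
$2^{\Theta(h)}$, respectively.

\medskip\noindent
\textbf{Keywords:} finite automaton, context-free grammar, Parikh image, complementation,
semilinear set, descriptional complexity
\end{quotation}

\section{Introduction}

A one-way deterministic finite automaton (\dfa) is complemented by exchanging its final and
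nonfinal states. For a one-way nondeterministic automaton (\nfa) with $n$ states, the same operation
may require $2^n$ states~\cite{Birget}. If the alphabet has just one letter, the cost is
$e^{\Theta(\sqrt{n\ln n})}$, the same as that of determinization~\cite{Chrobak,HK}.

Lavado, Pighizzini and Seki~\cite{LPS13} discovered that the unary bound governs determinization
over every fixed alphabet, provided that the order of the letters is disregarded. This suggests
the corresponding question for complementation.

\begin{quote}
\emph{How many states are needed to accept, up to the order of the letters, exactly those words
none of whose permutations is accepted by a given automaton?}
\end{quote}

In the language of~\cite{Parikh}, we want to complement a Parikh image, that is, the set of vectors
which count the letters in the accepted words. This differs from complementing the language,
because an automaton may accept one word and reject a permutation of it. In particular, the question
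is not trivial for \dfa s.

In their study of operations under Parikh equivalence, the same authors proved that the
\emph{intersection} of the Parikh images of two \dfa s has polynomial cost~\cite{LPS14}. The
complement is not settled there and, to our knowledge, its cost has remained open. The normal form
of Kopczy\'nski and To~\cite{KT}, together with general bounds for complements of semilinear
sets~\cite{CH,BHK}, gives an upper bound exponential in a polynomial, whose degree depends on the
alphabet. We know of no lower bound for fixed alphabets beyond the unary one. The closely related
inclusion problem has been studied both for fixed~\cite{KT,Kop} and for variable
alphabets~\cite{HH}.

In the first part of the paper we determine that degree. Over $m$ letters the cost is at most
$e^{O(\sqrt{n^m\ln n})}$, which is the unary bound with $n^m$ in place of $n$. For $m\geq2$ it is at
least $e^{\Omega(\sqrt{n^m\ln\ln n})}$. The upper bound converts \nfa s into \dfa s and the lower
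bound holds for converting \dfa s into \nfa s, so both apply to all four combinations. Unlike
determinization, complementation has its expensive part in the words containing different letters,
and each further letter raises the degree by~$1/2$.

The second part concerns context-free grammars (\cfg s) in Chomsky normal form with $h$ variables.
Pighizzini, Shallit and Wang proved that converting a unary grammar into a \dfa\ costs
$2^{\Theta(h^2)}$ states~\cite{PSW}. For fixed alphabets, Kopczy\'nski showed that different Parikh
images of grammars differ on a vector with polynomially many bits~\cite{Kop}. We prove that the
cost of complementation is $2^{\Theta(h^{m+1})}$.

Lastly, we turn to two-way deterministic automata (\tdfa s). They can test different moduli in
separate passes, and we show that this brings the costs down to $n^{O(1)}$ and $2^{\Theta(h)}$.

Our method starts from that of~\cite{LPS13}: split a Parikh image into linear sets, treat its unary
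part separately, and use the order of the letters to tell a deterministic automaton which linear
set and which generator it is reading. We use this idea in all the upper bounds and also to make
the witness automata deterministic. Cutting $\N^m$ along hyperplanes into regions where a semilinear
set is periodic is likewise a known technique~\cite{Huynh,Kop,CH}. The new ingredients are a
bound of $n^m$ on the \emph{sum} of the periods needed in any one direction
(Lemma~\ref{lem:period}), and a family of few short loops whose determinants run through a long
interval of integers (Lemma~\ref{lem:digits}).

\section{Preliminaries}

We fix an alphabet $\Sigma=\{a_1,\ldots,a_m\}$. \emph{All constants hidden in asymptotic notation
may depend on $m$, and on nothing else.} A word is \emph{unary} if it contains at most one distinct
letter, and \emph{nonunary} otherwise.

Our \nfa s have one initial state and no $\varepsilon$-moves. A \emph{simple cycle} is a nonempty
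closed path in which no state is repeated, apart from the endpoint. A \tdfa\ reads its input between
two endmarkers and can move its head in both directions. A \cnf\ is a \cfg\ in Chomsky normal form.
We assume $n,h\ge2$.

We write $e_1,\ldots,e_m$ for the unit vectors, $\|v\|$ for the largest absolute value of a
component of $v$ (its \emph{norm}), and $|v|$ for the sum of these absolute values. For a finite set
$P\subseteq\N^m$, the sets $\gen P$ and $\cone(P)$ consist of the combinations of elements of $P$
with coefficients in $\N$ and in the nonnegative reals, respectively. A \emph{linear set} has the form
$b+\gen P$, with \emph{offset} $b\in\N^m$ and \emph{generators} $P$.

The \emph{Parikh image} $\psi(w)\in\N^m$ of a word $w$ counts the occurrences of each letter. We
apply $\psi$ also to languages, to paths through their labels, and to derivation trees through their
yields. Two devices are \emph{Parikh equivalent} if their languages have the same Parikh image. An
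automaton $C$ is \emph{Parikh complementary} to a device defining a language $L$ if
\[
\psi(L(C))=\N^m\setminus\psi(L)\,.
\]

We shall use the following results.

\begin{theorem}[\cite{LPS13}]\label{thm:LPS}
If an $s$-state \nfa\ over $\Sigma$ accepts only nonunary words, then some Parikh equivalent \dfa\
has $s^{O(1)}$ states.
\end{theorem}

\begin{theorem}[\cite{Chrobak,PSW}]\label{thm:unary}
Over a one-letter alphabet, an $n$-state \nfa\ has an equivalent \dfa\ with
$e^{O(\sqrt{n\ln n})}$ states, and an $h$-variable \cnf\ has one with $2^{O(h^2)}$ states.
\end{theorem}

\begin{theorem}[\cite{Landau}]\label{thm:Landau}
The least common multiple of positive integers whose sum is at most $N$ is
$e^{O(\sqrt{N\ln N})}$.
\end{theorem}

The first two items below are the theorems of Minkowski--Weyl and Carath\'eodory, with the bounds
given by Cramer's rule~\cite{Schrijver}. The third is from~\cite{Papa}.

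\begin{lemma}\label{lem:facts}
Let $B\ge1$ and $P\subseteq\{0,\ldots,B\}^m$.
\begin{enumerate}
\item[(i)] The set $\cone(P)$ is defined by inequalities $a\cdot x\ge0$ with $a\in\Z^m$ and
$\|a\|\le m!B^m$. Conversely, a cone contained in the nonnegative orthant and defined by such
inequalities with $\|a\|\le B$ is generated by vectors of $\N^m$ of norm at most $m!B^m$.
\item[(ii)] Each $g\in\cone(P)$ is a positive combination of linearly independent vectors
$p_1,\ldots,p_r\in P$. If $g\in\N^m$, then $dg=\sum_jy_jp_j$ for positive integers $d,y_j$ with
$d\le|p_1|\cdots|p_r|$.
\item[(iii)] Consider $m$ linear equations in $k$ unknowns, whose coefficients and right-hand sides
are integers of absolute value at most $B$. If they have a solution in $\N^k$, then they have one of
norm at most $k(mB)^{2m+1}$.
\end{enumerate}
\end{lemma}

\subsection{Preliminary Constructions}

We first describe the Parikh images of the given devices, following the usual proof of Parikh's
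theorem. For a set $U$ of states of a \nfa, let $P_U$ be the set of Parikh images of the simple
cycles which meet $U$. For a set $U$ of variables of an $h$-variable \cnf, let $P_U$ be the set of
vectors $\psi(uv)$ such that $X\Rightarrow^+uXv$ for some $X\in U$, with $uv\in\Sigma^*$ of length at
most $2^h$.

\begin{lemma}\label{lem:skeleton}
Let $\omega$ be a path of an $n$-state \nfa, with set of states $U$. Some path $\omega_0$ with the same
endpoints and the same set of states has length at most $n^2+n$ and satisfies
$\psi(\omega)\in\psi(\omega_0)+\gen{P_U}$. The same holds for derivation trees of an $h$-variable
\cnf\ and their sets of variables, with the yield of $\omega_0$ of length at most $(h+1)2^h$.
\end{lemma}
\begin{proof}
Remove simple cycles from $\omega$, one at a time, until no state is repeated. At most $n$ removals
make a state disappear. Put these cycles back in reverse order. This is possible because, at each
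stage, the rebuilt path has the same set of states as the path at that stage of the removal. The
result is $\omega_0$.

In a tree where some variable is repeated along a branch, take a lowest node whose subtree contains
such a repetition. The subtrees of its children contain none, so its yield has length at most $2^h$,
and its own variable $X$ occurs again below it. Hence we can remove a derivation
$X\Rightarrow^+uXv$ with $|uv|\le2^h$. The argument then proceeds as for paths.
\end{proof}

Set $B=n^2+n$ for automata and $B=(h+1)2^h$ for grammars. In both cases the language $L$ of the
device satisfies
\begin{equation}\label{eq:rep}
\psi(L)=\bigcup_{(b,U)}\bigl(b+\gen{P_U}\bigr)\,,
\end{equation}
where all offsets and generators have norm at most $B$. Here $b$ is the Parikh image of a short
accepting path, or of a small derivation tree, whose set of states or variables is $U$.

The next construction is taken from~\cite{LPS13}.

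\begin{lemma}\label{lem:rotate}
A linear set $c+\gen{g_1,\ldots,g_r}$ with linearly independent generators is the Parikh image of a
\dfa\ with at most $2+|c|+\sum_j|g_j|$ states.
\end{lemma}
\begin{proof}
The matrix of the generators has a nonzero minor of order $r$. A nonzero term in the expansion of
this minor assigns to each $g_j$ a different letter occurring in it. Let $w_j$ be a word which starts
with that letter and has Parikh image $g_j$, and let $\psi(w_0)=c$. The language
$w_0\{w_1,\ldots,w_r\}^*$ is accepted deterministically by a path followed by $r$ loops.
\end{proof}

Finally, we cover $\N^m$ by linear sets which do not cross the boundaries of the cones arising
from~(\ref{eq:rep}). Given $B\ge2$, let
\[
B_1=m!B^m\,,\qquad B_2=m!B_1^m\,.
\]
A \emph{direction} is a nonzero vector of $\N^m$ of norm at most $B_2$. Some directions are
\emph{compatible} if no $a\in\Z^m$ with $\|a\|\le B_1$ has a positive scalar product with one of them
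and a negative scalar product with another. A \emph{$(t,f)$-cell} is a set
\begin{equation}\label{eq:cell}
Z=\{c+\lambda_1g_1+\cdots+\lambda_rg_r\mid \lambda_j\in\N,\ \lambda_j\ge f\}\,,
\end{equation}
where $c\in\N^m$, $\|c\|\le t$, and $g_1,\ldots,g_r$ are compatible and linearly independent
directions. We allow $r=0$.

\begin{lemma}\label{lem:cover}
Let $F:\N\to\N$, $t_0=mB_2$ and $t_{i+1}=t_i+B_2F(t_i)$. Every $v\in\N^m$ belongs to a
$(t_i,F(t_i))$-cell for some $i\le m$.
\end{lemma}
\begin{proof}
Consider the cone defined by all the inequalities $a\cdot x\ge0$, with $a\in\Z^m$ and
$\|a\|\le B_1$, that are satisfied by $v$. It lies in the nonnegative orthant, so by
Lemma~\ref{lem:facts}(i) it is generated by directions. These are compatible, since for each $a$
either $a$ or $-a$ gives a defining inequality. Write $v$ as a nonnegative combination of
independent generators and round the coefficients down. This gives $v=c+\sum_j\lambda_jg_j$ with
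$\lambda_j\in\N$, $c\in\N^m$ and $\|c\|\le t_0$.

Start with $i=0$. While some remaining coefficient $\lambda_j$ is less than $F(t_i)$, move
$\lambda_jg_j$ into $c$ and increase $i$. The bound $\|c\|\le t_i$ is preserved, and there are at most
$m$ steps.
\end{proof}

\begin{lemma}\label{lem:sign}
Let $P\subseteq\{0,\ldots,B\}^m$ and $b\in\N^m$, and let $Z$ be a $(t,f)$-cell as in~(\ref{eq:cell}),
with $f>mB_1(t+\|b\|)$. If $Z$ meets $b+\cone(P)$, then $Z\subseteq b+\cone(P)$ and every $g_j$ belongs
to $\cone(P)$.
\end{lemma}
\begin{proof}
Let $a\cdot x\ge0$, with $\|a\|\le B_1$, be one of the inequalities defining $\cone(P)$. Then
$|a\cdot(c-b)|<f$. If some $a\cdot g_j$ were negative, none would be positive, and $a\cdot(v-b)$ would
be negative for all $v\in Z$, contrary to the hypothesis. So all the $a\cdot g_j$ are nonnegative.
If one is positive, then $a\cdot(v-b)>0$ throughout $Z$. Otherwise $a\cdot(v-b)$ is constant on $Z$,
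and it is nonnegative at one point.
\end{proof}

\section{From \nfa s to Parikh complementary \dfa s}\label{sec:nfa}

In this section we prove our bounds for one-way automata. In the unary case the cost comes from
loops of different lengths, each of which contributes one modulus. With $m$ letters, a modulus is
contributed by each \emph{combination} of $m$ loops. We begin with a small instance of this
phenomenon.

\begin{example}
Over $\{a,b\}$, consider
\[
L=\bigcup_{0\le x,y\le3}(a^{4+x}b)^*\,(b^4a^y)^*\,.
\]
An automaton for $L$ chooses one of four loops, and later one of four other loops. The eight loops
contain 48 states altogether. The vectors $(4+x,1)$ and $(y,4)$ generate a lattice of index
\[
4(4+x)-y
\]
in $\Z^2$. These indices are the sixteen integers $13,14,\ldots,28$.

Far from the origin, near the ray through $(2,1)$, a vector is outside $\psi(L)$ exactly when it
avoids all sixteen lattices. A Parikh complementary \nfa\ must accept such vectors, and the cycles
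it can repeat must never lead it into one of the lattices. When the index is prime, this forces the
cycles to belong to the lattice. As we shall see in Lemma~\ref{lem:pump}, the automaton must have two
independent simple cycles of this kind. Their determinant is a multiple of
$13\cdot17\cdot19\cdot23=96577$, so it has at least $311$ states.\qed
\end{example}

For the upper bound we must limit the least common multiple of the moduli. There may be far more
than $n$ simple cycles with different Parikh images, and their determinants may have order $n^m$.
Taking all these determinants would only give a bound exponential in $n^m$. The following lemma shows
that, once a direction is fixed, we can select moduli whose sum is at most $n^m$.

\begin{lemma}\label{lem:period}
Let $A$ be an $n$-state \nfa\ and $B=n^2+n$. For each direction $g$ there is a positive integer
$\pi(g)=e^{O(\sqrt{n^m\ln n})}$ with the following property. For every set $U$ of states with
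$g\in\cone(P_U)$, the vector $\pi(g)g$ is a sum of Parikh images of closed paths starting in $U$.
\end{lemma}
\begin{proof}
Let $Q$ be the set of states. A \emph{round} at $q=(q_1,\ldots,q_m)\in Q^m$ is a tuple
$(\omega_1,\ldots,\omega_m)$ of closed paths, possibly empty, such that $\omega_i$ starts at $q_i$ and
\[
\psi(\omega_1)+\cdots+\psi(\omega_m)=dg
\]
for some $d\in\N$. We call $d$ the \emph{value} of the round. The round \emph{visits} $q'\in Q^m$ if
$q'_i$ lies on $\omega_i$ for every $i$.

Write $q\sim q'$ if some round at $q$ visits $q'$. A round which visits $q'$ can be rotated into a
round at $q'$, with the same value and visiting the same tuples. Two rounds at the same tuple can be
concatenated componentwise, and their values add up. Hence $\sim$ is an equivalence relation on
$Q^m$.

\begin{claim}
There is a positive integer $V=n^{O(1)}$ such that, whenever $q\sim q'$, some round at $q$ of value at
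most $V$ visits $q'$.
\end{claim}
\noindent
To prove the claim, take any round at $q$ visiting $q'$. Apply Lemma~\ref{lem:skeleton} to each
$\omega_i$, obtaining a short closed path $\omega_i'$ with the same set of states $U_i$. The system
\[
\sum_{i=1}^m\psi(\omega_i')+\sum_{p\in P_{U_1}\cup\cdots\cup P_{U_m}}y_p\,p=dg
\]
has a solution in nonnegative integers $y_p,d$. Its coefficients and its number of unknowns are
$n^{O(1)}$. By Lemma~\ref{lem:facts}(iii), it has a solution with $d=n^{O(1)}$. Inserting the
corresponding simple cycles into the paths $\omega_i'$ gives the required round. This proves the
claim.

\smallskip
Call a round \emph{basic} if each $\omega_i$ is either empty or a positive power of a simple cycle, and
its value $d$ satisfies
\[
1\le d\le\ell_1\cdots\ell_m\,,
\]
where $\ell_i$ is the length of that cycle, or $1$ if $\omega_i$ is empty. Such a round visits
$\ell_1\cdots\ell_m$ tuples, all in one class of $\sim$.

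For every class $\mathcal K$ in which there is a basic round, select one, say at $q_{\mathcal K}$ and of
value $d_{\mathcal K}$. Then $d_{\mathcal K}\le\#\mathcal K$. Since the classes are disjoint,
\[
\sum_{\mathcal K}d_{\mathcal K}\le n^m\,.
\]
Let $\pi(g)=V\cdot\lcm_{\mathcal K}d_{\mathcal K}$, an empty least common multiple being $1$.
Theorem~\ref{thm:Landau} gives the stated bound on $\pi(g)$.

Now suppose that $g\in\cone(P_U)$. By Lemma~\ref{lem:facts}(ii), padded with empty paths if necessary,
there is a basic round at some $q\in U^m$. So a basic round was selected in the class $\mathcal K$ of
$q$. By the claim, some round at $q$ of value $d_0\le V$ visits $q_{\mathcal K}$. Write
$\pi(g)=t\,d_{\mathcal K}$, so that $t\ge V\ge d_0$. Repeat this round $d_{\mathcal K}$ times, and insert
$t-d_0$ copies of the selected round at $q_{\mathcal K}$. We obtain a round at $q$ of value
\[
d_0d_{\mathcal K}+(t-d_0)d_{\mathcal K}=\pi(g)\,.\qedhere
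\]
\end{proof}

The next lemma turns such periods into an automaton for the complement. We state it for arbitrary
semilinear sets, since it will also serve for grammars.

\begin{lemma}\label{lem:complement}
Let $S=\bigcup_{i\in I}(b_i+\gen{P_i})$, where all offsets and generators have norm at most $B$, and let
$\Pi\ge B\ge2$. Suppose that each direction $g$ is assigned an integer $\pi(g)$, with
$1\le\pi(g)\le\Pi$, such that for all $i\in I$
\begin{equation}\label{eq:closed}
b_i+\bigl\langle P_i\cup\{\pi(g)g\mid g\text{ is a direction in }\cone(P_i)\}\bigr\rangle\subseteq S\,.
\end{equation}
Then $\N^m\setminus S$ is the Parikh image of a \nfa\ with $\Pi^{O(1)}$ states.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:cover} with $F(t)=(t\Pi)^\kappa$, where the constant $\kappa$ will be chosen below.
Let $Z$ be one of the resulting $(t,F(t))$-cells, written as in~(\ref{eq:cell}), and put
$\pi_j=\pi(g_j)$. Split $Z$ into \emph{pieces} by fixing the residue $\rho_j$ of each $\lambda_j$ modulo
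$\pi_j$. The elements of a piece have the form
\[
c'+\sum_j\mu_j\pi_jg_j\,,\qquad\text{where }c'=c+\sum_j\rho_jg_j\,,\quad 0\le\rho_j<\pi_j\,.
\]
We show that, for a suitable $\kappa$, a piece which meets $S$ is contained in $S$.

Suppose that the piece meets $b_i+\gen{P_i}$. For $\kappa$ large enough we have $F(t)>mB_1(t+B)$, so
every $g_j$ belongs to $\cone(P_i)$ by Lemma~\ref{lem:sign}. Furthermore, the system
\[
\sum_{p\in P_i}y_p\,p-\sum_j\mu_j\pi_jg_j=c'-b_i
\]
has a solution in nonnegative integers $y_p,\mu_j$. By Lemma~\ref{lem:facts}(iii), it has one in which
the values $\mu_j^0$ of the $\mu_j$ are at most $E=(t\Pi)^{\kappa_0}$. The constant $\kappa_0$ depends
only on $m$, and not on $\kappa$.

Choose $\kappa$ so large that also $F(t)\ge\Pi(E+1)$. Then every element of the piece has
$\mu_j\ge E\ge\mu_j^0$ for all $j$. It is therefore obtained from the vector
$c'+\sum_j\mu_j^0\pi_jg_j\in b_i+\gen{P_i}$ by adding vectors $\pi_jg_j$, and it belongs to $S$
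by~(\ref{eq:closed}).

Consequently, $\N^m\setminus S$ is a union of pieces. Since $t_m$ and $F(t_m)$ are $\Pi^{O(1)}$, each
piece is a linear set whose offset and at most $m$ independent generators have norm $\Pi^{O(1)}$. In
particular, there are $\Pi^{O(1)}$ pieces. The required \nfa\ chooses a piece disjoint from $S$ and runs
the corresponding automaton from Lemma~\ref{lem:rotate}.
\end{proof}

\begin{theorem}\label{thm:nfaupper}
Every $n$-state \nfa\ over $\Sigma$ has a Parikh complementary \dfa\ with $e^{O(\sqrt{n^m\ln n})}$
states.
\end{theorem}
\begin{proof}
Let $L$ be the accepted language. Use the representation~(\ref{eq:rep}) and the periods of
Lemma~\ref{lem:period}. Condition~(\ref{eq:closed}) holds, because the accepting path associated with
$(b,U)$ passes through every state of $U$, and closed paths at those states can be inserted in it.
Lemma~\ref{lem:complement} gives a Parikh complementary \nfa\ $C$ with $e^{O(\sqrt{n^m\ln n})}$ states.

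A general determinization of $C$ would cost too much, so we separate unary and nonunary words. The
nonunary words form a language accepted by a \dfa\ with $m+2$ states. Take its product with $C$ and
apply Theorem~\ref{thm:LPS}. The resulting \dfa\ $C_0$ has $e^{O(\sqrt{n^m\ln n})}$ states, and its
Parikh image consists of the vectors outside $\psi(L)$ with at least two nonzero components.

For the remaining vectors we go back to the given automaton. We have $je_i\notin\psi(L)$ if and only if
$a_i^j\notin L$. Deleting the transitions on other letters, applying Theorem~\ref{thm:unary} and
complementing, we get a \dfa\ $C_i$ for $a_i^*\setminus L$ with $e^{O(\sqrt{n\ln n})}$ states. The product
automaton for the union of the languages of $C_0,C_1,\ldots,C_m$ has the required Parikh image and
size.
\end{proof}

We now turn to the lower bound. Let $K_1,\ldots,K_m>m$ and $H\ge0$ be integers, and let
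$M=K_1\cdots K_m$. The parameter $H$ will be zero until Section~\ref{sec:cfg}. A \emph{digit vector} is a
tuple $x=(x_1,\ldots,x_m)$ of integers with $0\le x_i<K_i$. Put $x_1'=x_1+H$ and $x_i'=x_i$ for $i>1$,
and define
\[
u_i(x_i)=K_ie_i+e_{i+1}+x_i'e_1\qquad(1\le i\le m)\,,
\]
where $e_{m+1}=0$. Let $P(x)=\{u_1(x_1),\ldots,u_m(x_m)\}$, and let $\Lambda_x$ be the subgroup of $\Z^m$
generated by $P(x)$.

\begin{lemma}\label{lem:digits}
The group $\Z^m/\Lambda_x$ is cyclic, generated by $e_1$, and has order
\[
N_x=M+\sum_{i=1}^m(-1)^{i+1}x_i'\,K_{i+1}\cdots K_m\,.
\]
As $x$ varies, $N_x$ runs through $M$ consecutive integers, the least of which is
$M+HM/K_1-D$ for some $D$ with $0\le D<M/K_1$. Moreover, the vector $z=(m,1,\ldots,1)$ is interior to
$\cone(P(x))$ for every $x$.
\end{lemma}
\begin{proof}
Define $\tau_1=1$ and $\tau_{i+1}=-K_i\tau_i-x_i'$. The relations $u_i(x_i)=0$, for $i<m$, eliminate
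$e_2,\ldots,e_m$ in turn and leave the free cyclic group on $e_1$, in which $e_i=\tau_ie_1$. The last
relation reads $\tau_{m+1}e_1=0$, and $\tau_{m+1}=(-1)^mN_x$ by induction.

For even $i$, replace $x_i$ by $K_i-1-x_i$. The sum defining $N_x$ becomes, up to a constant, the
mixed-radix representation of an integer between $0$ and $M-1$. This gives the second statement, with
\[
D=\sum_{i\text{ even}}(K_i-1)K_{i+1}\cdots K_m\le M/K_1-1\,.
\]
In particular $N_x>1$, and $P(x)$ is a basis of $\mathbb R^m$.

Finally, for $0\le y_1\le m/K_1<1$, define $y_i=(1-y_{i-1})/K_i$ for $i=2,\ldots,m$. Then
$0<y_i\le1/K_i$ for these $i$, and the last $m-1$ components of $\sum_iy_iu_i(x_i)$ equal $1$. The first
component is $K_1y_1+\sum_ix_i'y_i$. It is less than $m$ when $y_1=0$ and at least $m$ when
$y_1=m/K_1$. By continuity it equals $m$ for some $y_1>0$. So $z$ has positive coordinates in the basis
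$P(x)$.
\end{proof}

For a finite set $W\subseteq\N^m$ of offsets and a set $X$ of digit vectors, let
\begin{equation}\label{eq:S}
S=W+\bigcup_{x\in X}\gen{P(x)}\,,\qquad \widehat S=W+\bigcup_{x\in X}\Lambda_x\,.
\end{equation}

\begin{lemma}\label{lem:pump}
Suppose that an $s$-state \nfa\ has Parikh image $\N^m\setminus S$, and let
$r\in\Z^m\setminus\widehat S$. There are linearly independent vectors $c_1,\ldots,c_m\in\N^m$, with
$|c_j|\le s$, such that $r+tc_j\notin\widehat S$ for all $j$ and all $t\in\Z$.
\end{lemma}
\begin{proof}
Let $\Delta=\prod_xN_x$. The set $\widehat S$ is invariant under translations by $\Delta\Z^m$. By
Lemma~\ref{lem:digits}, there is an $\epsilon>0$ such that, for all large $\ell$, the ball of center
$\ell z$ and radius $2\epsilon\ell$ is contained in every set $w+\cone(P(x))$ with $w\in W$. Since each
$P(x)$ is a basis, $S$ and $\widehat S$ agree in this ball.

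Write the Parikh image of the \nfa\ as in~(\ref{eq:rep}). The linear sets $b+\gen{P_U}$ for which $P_U$
does not span $\mathbb R^m$ lie in finitely many hyperplanes. For large $\ell$, the ball of center
$\ell z$ and radius $\epsilon\ell$ contains a point $v\in r+\Delta\Z^m$ outside these hyperplanes. As
$v\notin\widehat S$, it belongs to the Parikh image of the \nfa. Hence $v\in b+\gen{P_U}$ for some
spanning set $P_U$, from which we choose a basis $c_1,\ldots,c_m$. These are Parikh images of simple
cycles, so $|c_j|\le s$.

For $0\le t<\Delta$, the vector $v+tc_j$ is still in $b+\gen{P_U}$, and thus outside $S$. If
$\epsilon\ell>\Delta s$, it also lies in the larger ball, and thus outside $\widehat S$. The conclusion
follows by periodicity.
\end{proof}

We shall apply this lemma through the following observation. The determinant of $c_1,\ldots,c_m$ is
nonzero, has absolute value at most $s^m$, and is a multiple of $N_x$ whenever all the $c_j$ belong to
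$\Lambda_x$. Therefore
\begin{equation}\label{eq:det}
s^m\ge\lcm\{N_x\mid c_1,\ldots,c_m\in\Lambda_x\}\,.
\end{equation}

\begin{theorem}\label{thm:nfalower}
Let $m\ge2$. For all sufficiently large $n$ there is an $n$-state \dfa\ over $\Sigma$ such that every
Parikh complementary \nfa\ has $e^{\Omega(\sqrt{n^m\ln\ln n})}$ states.
\end{theorem}
\begin{proof}
Only prime values of $N_x$ will be useful, so we save states by omitting digits which produce
multiples of small primes. Let $J$ be the product of the primes up to $(\ln n)/10$, and let
$\delta=\varphi(J)/J$, where $\varphi$ is Euler's function. By the estimates of Chebyshev and
Mertens~\cite{HW}, $J\le n^{1/5}$ and $\delta=\Theta(1/\ln\ln n)$.

Take $H=0$ and $K_1=\cdots=K_{m-1}=\lfloor\sqrt{n/(4m)}\rfloor$. Let $K_m$ be the largest multiple of $J$
not exceeding $\sqrt{n/(4m\delta)}$. Then
\[
M=\Theta\bigl(\sqrt{n^m\ln\ln n}\bigr)\,.
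\]
For $i<m$, let $X_i$ be the set of all digits below $K_i$. Let $X_m$ be the set of digits below $K_m$ that
are coprime to $J$, and put $X=X_1\times\cdots\times X_m$. For each $i$ we have
$K_i\cdot\#X_i\le n/(4m)$.

We announce the choice of a loop by the order of the letters in a tag, as in~\cite{LPS13}. For
$x\in X_i$, define
\[
\theta_i(x)=a_1^x\,a_2\,a_1^{K_i-1-x}\,,\qquad w_i(x)=a_i^{K_i}\,a_{i+1}\,a_1^x\,,
\]
omitting $a_{i+1}$ when $i=m$. Let $\sigma_i$ be a letter different from $a_i$, and let
\[
L=L_1L_2\cdots L_m\,,\qquad L_i=\bigcup_{x\in X_i}\theta_i(x)\,w_i(x)^*\,\sigma_i\,.
\]
For fixed $i$, the tags are distinct words with the same Parikh image. Since $\psi(w_i(x))=u_i(x)$, the
set $\psi(L)$ is the set $S$ of~(\ref{eq:S}) with a single offset $w$.

A \dfa\ learns $x$ from the tag, and decides from the next letter whether to enter the loop or to leave
it. Tags have length $K_i$ and loops have length at most $2K_i$. Hence
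$\sum_i(3K_i\cdot\#X_i+1)+2\le n$ states suffice, and we add unreachable states to obtain exactly $n$.

Apply Lemma~\ref{lem:pump} with $r=w+e_1$. This vector is outside $\widehat S$, because $e_1$ generates
each of the nontrivial groups $\Z^m/\Lambda_x$. Let $p$ be a prime between $M$ and $3M/2$. By
Lemma~\ref{lem:digits}, $p=N_x$ for some digit vector $x$. Moreover $p\equiv\pm x_m\pmod J$ and $p>J$,
so $x\in X$.

If some $c_j$ were outside $\Lambda_x$, it would generate the group $\Z^m/\Lambda_x$ of prime order, and
$e_1+tc_j$ would belong to $\Lambda_x$ for some $t$. This contradicts Lemma~\ref{lem:pump}. So all the
$c_j$ belong to $\Lambda_x$. By~(\ref{eq:det}) and the prime number theorem,
\[
s^m\ge\prod_{M\le p\le3M/2}p=e^{\Omega(M)}\,.\qedhere
\]
\end{proof}

We end the section with a consequence for the inclusion problem. Suppose that $A$ and $A'$ are
$n$-state \nfa s and that $\psi(L(A))\not\subseteq\psi(L(A'))$. Then some linear set in~(\ref{eq:rep})
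for $A$ meets some piece of the complement of $\psi(L(A'))$, as constructed in
Lemma~\ref{lem:complement}. Applying Lemma~\ref{lem:facts}(iii) to their intersection, we find a vector
of norm $e^{O(\sqrt{n^m\ln n})}$ which witnesses the noninclusion.

\section{From \cfg s to Parikh complementary \dfa s}\label{sec:cfg}

A grammar can be converted into a Parikh equivalent \nfa\ of exponential size~\cite{EGKL}, so
Theorem~\ref{thm:nfaupper} yields a double exponential bound for grammars. Working directly with the
grammar saves one exponential. Its generators may be long, but we need only one modulus for each
choice of $m$ variables.

\begin{theorem}\label{thm:cfgupper}
Every $h$-variable \cnf\ over $\Sigma$ has a Parikh complementary \dfa\ with $2^{O(h^{m+1})}$ states.
\end{theorem}
\begin{proof}
Use~(\ref{eq:rep}) with $B=(h+1)2^h$, and fix a direction $g$. For each nonempty set $T$ of at most $m$
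variables with $g\in\cone(P_T)$, Lemma~\ref{lem:facts}(ii) gives a positive integer $d_T\le2^{mh}$ with
$d_Tg\in\gen{P_T}$. There are at most $h^m$ such sets, so the product $\pi(g)$ of the $d_T$ is at most
$2^{mh^{m+1}}$.

If $g\in\cone(P_U)$, then by the same lemma $g\in\cone(P_T)$ for some such set $T\subseteq U$. Hence
$\pi(g)g\in\gen{P_U}$, and~(\ref{eq:closed}) holds. Lemma~\ref{lem:complement} gives a Parikh
complementary \nfa\ with $2^{O(h^{m+1})}$ states.

We finish as in Theorem~\ref{thm:nfaupper}. The nonunary words are handled by Theorem~\ref{thm:LPS}. For
each letter $a_i$, we delete the productions generating other letters, apply Theorem~\ref{thm:unary},
and complement within $a_i^*$, at a cost of $2^{O(h^2)}$ states. Then we take the product automaton for
the union.
\end{proof}

For the matching lower bound we use the vectors of Lemma~\ref{lem:digits} with a large value of $H$. A
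grammar can also provide exponentially many offsets. This will make all the moduli count, whether they
are prime or not.

\begin{theorem}\label{thm:cfglower}
For all sufficiently large $h$ there is an $h$-variable \cnf\ over $\Sigma$ such that every Parikh
complementary \nfa\ has $2^{\Omega(h^{m+1})}$ states.
\end{theorem}
\begin{proof}
Let $K>m$ be a power of two. Take $K_1=\cdots=K_m=K$ and $H=2^K$, and put $R=HK^{m-1}$. Then $M=K^m$, and
Lemma~\ref{lem:digits} gives
\[
R<N_x<R+2M\le2R
\]
for every $x$. Let $X$ be the set of all digit vectors, and let $W=\{te_1\mid1\le t\le R\}$.

We build a grammar whose Parikh image is the set $S$ of~(\ref{eq:S}). The productions
\[
T_0\to a_1\,,\qquad T_j\to T_{j-1}T_{j-1}\mid a_1\quad(1\le j\le\log_2R)
\]
make $T_{\log_2R}$ generate $\{a_1^t\mid1\le t\le R\}$. Repeated doubling gives a variable for $a_1^H$.
Another $O(K)$ variables generate the individual words $a_i^j$ with $0\le j\le K$, each by adding one
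letter to the previous one. So for each $i$ and each digit $x$ there is a string $\alpha_{i,x}$ of at
most four symbols which generates a single word, of Parikh image $u_i(x)$. With start variable $Y$, add
\[
Y\to T_{\log_2R}\,Y_1\cdots Y_m\,,\qquad Y_i\to Y_{i,x}\,,\qquad
Y_{i,x}\to\alpha_{i,x}Y_{i,x}\mid\varepsilon\,.
\]
The grammar has $O(K)$ productions of bounded length, and hence an equivalent \cnf\ with $O(K)$
variables. Given $h$, we can therefore choose $K=\Theta(h)$ and pad the grammar to exactly $h$ variables.

Since $N_x>R$, we have $0\notin\widehat S$. Apply Lemma~\ref{lem:pump} with $r=0$, and identify
$\Z^m/\Lambda_x$ with the integers modulo $N_x$ by sending $e_1$ to $1$. The subgroup generated by $c_j$
avoids the residues $1,\ldots,R$. Every nontrivial subgroup contains a residue between $1$ and
$N_x/2\le R$. Thus $c_j\in\Lambda_x$ for all $j$ and $x$, and by~(\ref{eq:det}) we have
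$s^m\ge\lcm_xN_x$.

The $N_x$ are $M$ consecutive integers $N,\ldots,N+M-1$, with $N>R$. The partial fraction identity
\[
\frac{(M-1)!}{N(N+1)\cdots(N+M-1)}=\sum_{i=0}^{M-1}\binom{M-1}{i}\frac{(-1)^i}{N+i}
\]
shows that its left-hand side becomes a positive integer when multiplied by their least common
multiple. Therefore
\[
s^m\ge\frac{R^M}{(M-1)!}\ge\Bigl(\frac RM\Bigr)^M=\Bigl(\frac{2^K}{K}\Bigr)^{K^m}=2^{\Omega(h^{m+1})}\,.
\qedhere
\]
\end{proof}

\section{Conversions into Parikh complementary \tdfa s}

The lower bounds above arise because a one-way automaton must respect all the moduli at once. A \tdfa\
can examine them one at a time. The remaining difficulty is that membership in a linear set also
involves inequalities between numbers of letters, which a finite automaton cannot test on arbitrary
words. We avoid such tests by letting the order of the input certify a cell, where all these
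inequalities have fixed truth values.

We need linearly independent generators. The following is a form of the normal form theorem
of~\cite{KT}, and we include a short proof by a standard exchange argument.

\begin{lemma}\label{lem:simple}
Let $S$ be a union of linear sets whose offsets and generators have norm at most $B$. Then $S$ is a union
of $B^{O(1)}$ linear sets with linearly independent generators of norm at most $B$ and offsets of norm at
most $B'=B+B_1B(B+1)^m$.
\end{lemma}
\begin{proof}
Let $v=b+\sum_{p\in P}y_pp$ belong to one of the given linear sets. Order $P$, and choose the coefficient
vector $y\in\N^P$ lexicographically least. Let $P'=\{p\mid y_p\ge B_1\}$.

If $P'$ were dependent, Cramer's rule would give a nonzero integer relation $y'$ supported on $P'$, with
coefficients of absolute value at most $B_1$. Both $y+y'$ and $y-y'$ would represent $v$, and one would be
lexicographically smaller than $y$. So $P'$ is independent. With $b'=b+\sum_{p\notin P'}y_pp$, we have
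$\|b'\|\le B'$ and $v\in b'+\gen{P'}\subseteq S$. There are $B^{O(1)}$ possible pairs $(b',P')$.
\end{proof}

\begin{theorem}\label{thm:twoway}
Every $n$-state \nfa\ over $\Sigma$ has a Parikh complementary \tdfa\ with $n^{O(1)}$ states. Every
$h$-variable \cnf\ over $\Sigma$ has one with $2^{O(h)}$ states.
\end{theorem}
\begin{proof}
Let $S$ be the Parikh image of the given device. By~(\ref{eq:rep}), it suffices to construct a \tdfa\ with
$B^{O(1)}$ states. Write $S$ as in Lemma~\ref{lem:simple}, and apply Lemma~\ref{lem:cover} with
$F(t)=mB_1(t+B')+1$. This covers $\N^m$ by $B^{O(1)}$ cells. For each cell $Z$, Lemma~\ref{lem:rotate}
gives a \dfa\ $C_Z$ with Parikh image $Z$ and $B^{O(1)}$ states.

Consider a cell $Z$ and one of the linear sets $b+\gen P$ composing $S$. By Lemma~\ref{lem:sign}, either
$Z$ is disjoint from $b+\cone(P)$ or it is contained in it. In the second case, call the linear set
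\emph{relevant} to $Z$. A vector $v\in Z$ then belongs to it exactly when the unique coefficients expressing
$v-b$ in terms of $P$ are integers.

By Cramer's rule, this depends only on $v$ modulo $d$, where $d\le B_1$ is the absolute value of a fixed
nonzero maximal minor of the matrix of $P$. (For empty $P$, take $d=1$.) So, on a word known to have its
Parikh image in $Z$, membership of that image in $b+\gen P$ can be tested in one pass with $d^m$ states.

On input $w$, the \tdfa\ does the following for each cell $Z$ in turn, returning to the left endmarker
after every pass.
\begin{enumerate}
\item It runs $C_Z$. If $C_Z$ rejects, it proceeds to the next cell.
\item It makes one pass for each linear set relevant to $Z$, testing whether $\psi(w)$ belongs to it.
\item If all these tests are negative, it accepts. Otherwise it proceeds to the next cell.
\end{enumerate}
It rejects when no cell remains. The accepted language is
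\[
\bigcup_Z\{w\in L(C_Z)\mid\psi(w)\notin S\}\,,
\]
whose Parikh image is $\bigcup_Z(Z\setminus S)=\N^m\setminus S$. There are $B^{O(1)}$ passes, each using
$B^{O(1)}$ states.\footnote{Following the exponents, $B_2=B^{O(m^2)}$ and $t_m=B^{O(m^3)}$, up to factors
depending only on $m$. Hence the degree of the resulting polynomial is $O(m^4)$, with an absolute constant.}
\end{proof}

The degree of the polynomial for automata must grow with $m$. Indeed, an $s$-state \tdfa\ has an
equivalent \nfa\ with $2^{O(s)}$ states~\cite{Kap}. So, for $m\ge2$, the witnesses of
Theorem~\ref{thm:nfalower} require Parikh complementary \tdfa s with $\Omega(\sqrt{n^m\ln\ln n})$ states.

The bound for grammars is tight. With $h$ variables we can generate the single word $a_1^k$, where
$k=2^{h-1}$. A Parikh complementary \tdfa\ must reject this word and accept $a_1^{k+k!}$. By the classical
pumping argument of~\cite{SHL}, a \tdfa\ with fewer than $k-1$ states treats these two words alike.

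\section{Conclusion}

Over $m\ge2$ letters, complementing the Parikh image of an $n$-state one-way automaton costs
$\exp(n^{m/2+o(1)})$ states, whether or not the automata involved are deterministic. For grammars in
Chomsky normal form the cost is $2^{\Theta(h^{m+1})}$. With two-way targets these costs become polynomial
in $n$ and $2^{\Theta(h)}$. The comparison with~\cite{LPS13} is instructive: reordering the letters removes
nondeterminism from nonunary words at polynomial cost, but it does not remove the moduli created by
combinations of loops.

Our bounds for one-way automata do not fix the logarithmic factor in the exponent: for $m\ge2$, the
quantity under the square root lies between $n^m\ln\ln n$ and $n^m\ln n$. Closing this gap appears to
require knowing how many distinct large primes can divide the determinants formed from $m$ small families
of short vectors. We also leave open the optimal degree of the polynomial for two-way automata.

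\end{document}
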